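\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Navier-Stokes-Korteweg equations without strong coercivity]
{Global solvability of the 1D stochastic Navier-Stokes-Korteweg equations
without strong coercivity and up to linear viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

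\begin{abstract}
We study the one-dimensional periodic Navier-Stokes-Korteweg equations with
viscosity $\rho^\alpha$, capillarity $\rho^\beta$ and multiplicative noise.
Pescatore obtained global strong pathwise solutions when
$2\alpha-4\le\beta\le2\alpha-1$ and, in addition, $\alpha\le\frac12$ or
$\beta\le-2$. We remove the first condition and weaken the second: solutions with
arbitrarily large data are global if $\beta\le-2$, or if $0\le\alpha\le1$ and
$\beta>2\alpha-3$. At the endpoint $\alpha=1$, $\beta>-1$ the noise coefficients
are assumed bounded. Constant capillarity is thus covered for every
$\alpha\in[0,1]$, from constant to shallow water viscosity. The BD entropy is
replaced by $L^q$ entropies of two effective velocities which diagonalize the
system near the vacuum. The deterministic equations are included.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
On the torus $\T=\R/\mathbb Z$, a viscous capillary fluid under a random force,
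with density $\rho$ and velocity $u$, obeys the system
\begin{equation}\label{NSK}
\begin{cases}
\partial_t\rho+\partial_x(\rho u)=0,\\
d(\rho u)+\partial_x(\rho u^2+p(\rho))\,dt
=\partial_x(\mu(\rho)\partial_xu+\mathcal K)\,dt+\rho\,\mathbb F(\rho,u)\,dW,
\end{cases}
\end{equation}
with initial data $(\rho_0,u_0)$ of unit mass. The Korteweg stress is
\[
\mathcal K=\rho\,\partial_x(k(\rho)\partial_x\rho)
-\tfrac12\big(k(\rho)+\rho k'(\rho)\big)|\partial_x\rho|^2,
\]
and the constitutive laws are
\[
p(\rho)=\rho^\gamma,\quad\gamma\ge1,\qquad
\mu(\rho)=\rho^\alpha,\quad\alpha\ge0,\qquad
k(\rho)=\rho^\beta,\quad\beta\in\R.
\]

The large data theory of \eqref{NSK} uses two functionals. The first is the
energy. The second is the BD entropy \cite{BD}, in which $u$ is replaced by the
effective velocity
\[
V=u+g,\qquad g=\mu(\rho)\rho^{-2}\partial_x\rho.
\]
Germain and LeFloch \cite{GL} showed that capillarity dissipates the BD entropy
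precisely under the \emph{strong coercivity condition}
\begin{equation}\label{SCC}\tag{SCC}
2\alpha-4\le\beta\le2\alpha-1.
\end{equation}
The two functionals then keep the density away from zero provided that
\begin{equation}\label{NV}\tag{NV}
0\le\alpha\le\tfrac12\quad\text{or}\quad\beta\le-2.
\end{equation}
Pescatore \cite{P1} constructed local strong pathwise solutions for all exponents,
and proved that they are global when both \eqref{SCC} and \eqref{NV} hold.

Our main result, Theorem \ref{main}, gives global solutions under the single condition
\begin{equation}\label{G}\tag{G}
\beta\le-2,\qquad\text{or}\qquad 0\le\alpha\le1\ \text{ and }\ \beta>2\alpha-3.
\end{equation}
If $\alpha\le\frac12$, then $2\alpha-3\le-2$ and every $\beta\in\R$ satisfies
\eqref{G}. So \eqref{NV} implies \eqref{G}, and \eqref{SCC} is not needed at all.
Moreover, \eqref{G} contains the region $\frac12<\alpha\le1$, $\beta>2\alpha-3$,
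where \eqref{NV} fails. The following models, none of which is covered by
\cite{P1}, are included:
\begin{itemize}
\item constant viscosity and constant capillarity, $(\alpha,\beta)=(0,0)$;
\item linear viscosity and constant capillarity, $(\alpha,\beta)=(1,0)$, which for
$\gamma=2$ is the viscous shallow water system with surface tension;
\item the quantum Navier-Stokes equations, $\beta=-1$, with $\frac12<\alpha<1$.
\end{itemize}

The main difficulty is the lower bound for the density when $\beta>-2$. Set
\begin{equation}\label{delta}
\delta=\beta+3-2\alpha,\qquad\text{and, for $\delta>0$,}\qquad q_*=1+\frac2\delta .
\end{equation}
If $\delta>0$, viscosity dominates capillarity near the vacuum. There the
equation $\theta(1-\theta)=\rho^\delta$ has a small root, and the velocities
\[
a=u+(1-\theta)g,\qquad b=u+\theta g
\]
diagonalize the principal part of the system. Since $\theta$ is not constant,
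$a$ and $b$ remain coupled by a flux quadratic in $g$, which is as strong as the
diffusion acting on $a$. On the set where $|b|\ll|a|$, the diffusion wins in $L^q$
for $q<q_*$. On the complement we can show this only for a range of $q$ about half
as large (Lemma \ref{alg}). This range turns out to be just sufficient: a
nonlinear functional, combining the $L^q$ norm of $(a,b)$ with a much higher norm
of $b$, lets us reach $q_*$. The estimate at $q_*$ gives
$\sqrt{k(\rho)/\rho}\,\partial_x\rho\in L^2_tL^\infty_x$. From this, all $L^q$
norms of $g$ follow, and the vacuum is excluded. When $\delta\ge2$, the exponent
$q_*$ can be reached directly. The noise is handled by a pathwise Gronwall lemma,
so that no moments of the initial data are required.

Several ideas come from earlier work. Effective velocities with constant $\theta$
are used for $\delta=0$ by Charve and Haspot \cite{CH} and by Burtea and Haspot
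\cite{BH}. Without capillarity, Haspot \cite{H} reached $\frac12<\alpha\le1$
through higher integrability of $V$. The variable
$\sqrt{k/\rho}\,\partial_x\rho$ is that of \cite{BDD,P1}. Pointwise density bounds
are obtained by Kanel's method \cite{Ka}, and Proposition \ref{upper} uses a
primitive of the velocity as in Kazhikhov and Shelukhin \cite{KS}. Adding an exact
derivative to make a dissipation pointwise positive is the integration by parts
technique systematized by J\"ungel and Matthes \cite{JM}.

We close with the state of the art. For the deterministic equations, large
classical solutions on the line were obtained in \cite{CCDZ} under restrictions on
the exponents, and in \cite{CH,BH} when $\beta=2\alpha-3$. The same relation
underlies the recent large data theorems in two and three dimensions
\cite{HMZ,GHMZ}. For $\alpha>\frac12$, $\beta>-2$ and
$2\alpha-3\le\beta<2\alpha-1$, Antonelli, Bresch and Spirito \cite{ABS}
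constructed global weak solutions which may contain vacuum, extending \cite{GL}.
In the stochastic quantum case, Donatelli, Pescatore and Spirito obtained strong
solutions for $\alpha\le\frac12$ \cite{DPS1} and weak solutions for
$\frac12<\alpha\le1$ \cite{DPS2}. Their work on invariant measures \cite{DPS3}
stays within \eqref{SCC} and \eqref{NV}. Most recently, Pescatore \cite{P2}
relaxed \eqref{NV} to $\alpha\le\max\{\frac23,-\beta-1\}$ in the deterministic
case, keeping \eqref{SCC} and adding a friction force $-\e u$. No friction is used
here, and as far as we know the range \eqref{G} is new also for $\mathbb F=0$.

\medskip\noindent
\textbf{Outline of the paper.} Section \ref{S2} fixes the setting and states the
theorem. Section \ref{S3} contains the a priori estimates, and Section \ref{S4}
the continuation argument. An elementary inequality is proved in Appendix \ref{App}.

\section{Definitions and main results}\label{S2}
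\subsection{Assumptions on the stochastic elements}
The setting is that of \cite{P1}. Fix an integer $s\ge4$ and a stochastic basis
$(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ with complete right-continuous
filtration, carrying independent Brownian motions $W_j$. The noise is
$\mathbb F\,dW=\sum_jF_j(x,\rho,u)\,dW_j$, in the It\^o sense. The functions
$F_j\in C^s(\T\times[0,\infty)\times\R)$ satisfy
\begin{equation}\label{F}
F_j(\cdot,0,0)=0,\qquad |F_j|\le f_j(1+|u|),\qquad
|\partial^l_{x,\rho,u}F_j|\le f_j\quad(1\le l\le s),
\end{equation}
with $\sum_jf_j<\infty$. We write $|F|^2=\sum_jF_j^2$. The data are
$\mathcal F_0$-measurable and, for a deterministic $C_0$, almost surely
\begin{equation}\label{data}
\rho_0\in H^{s+1}(\T),\quad u_0\in H^s(\T),\quad
C_0^{-1}\le\rho_0\le C_0,\quad\int_\T\rho_0\,dx=1.
\end{equation}

\subsection{Definitions and main theorems}
\begin{definition}\label{def}
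A \emph{maximal strong pathwise solution} consists of a stopping time $\tau>0$,
stopping times $\tau_R\uparrow\tau$, and progressively measurable processes
$\rho>0$ and $u$, with the following properties almost surely.
\begin{enumerate}
\item For all $R\in\mathbb N$ and $T<\infty$,
\[
\rho\in C([0,T\wedge\tau_R];H^{s+1}),\qquad
u\in C([0,T\wedge\tau_R];H^s)\cap L^2(0,T\wedge\tau_R;H^{s+1}),
\]
and the time-integrated form of \eqref{NSK}, with data $(\rho_0,u_0)$, holds on
$[0,T\wedge\tau_R]$.
\item On $\{\tau<\infty\}$ one has $\tau_R<\tau$ and
$\sup_{[0,\tau_R]}(\|\rho\|_{W^{2,\infty}}+\|u\|_{W^{2,\infty}})\ge R$.
\end{enumerate}
The solution is \emph{global} if $\tau=\infty$ almost surely.
\end{definition}

\noindent The only result on \eqref{NSK} that we take from the literature is the
local theory.

\begin{theorem}[{\cite[Theorem 2.3]{P1}}]\label{local}
Let $\alpha\ge0$, $\beta\in\R$, $\gamma\ge1$, and assume \eqref{F} and
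\eqref{data}. Then \eqref{NSK} has a unique maximal strong pathwise solution.
\end{theorem}

\begin{theorem}\label{main}
In the setting of Theorem \ref{local}, assume \eqref{G}. If $\alpha=1$ and
$\beta>-1$, assume also that $|F_j|\le f_j$ for all $j$. Then the maximal strong
pathwise solution is global. In particular, $\rho$ and $1/\rho$ are almost surely
bounded on $[0,T]\times\T$ for every $T<\infty$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{main} contains \cite[Theorem 2.4]{P1}. The extra assumption on
the noise concerns only exponents outside \eqref{NV}, and the moment conditions on
the data imposed in \cite{P1} are dropped.
\item The proof bounds $1/\rho$ together with the norms in Definition \ref{def}.
It is therefore irrelevant whether the blow-up condition is written for $\rho$ or,
as in the construction in \cite[Section 4]{P1}, for a power or the logarithm of $\rho$.
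\item We make no claim when $\beta>-2$ and either $\alpha>1$ or $\beta\le2\alpha-3$.
\end{enumerate}
\end{remark}

\section{A priori estimates}\label{S3}
\noindent
Let $(\rho,u)$ be the maximal solution. Fix $T<\infty$ and put
$I=[0,T\wedge\tau)$. All assertions hold almost surely, and $L^p_tL^q_y$ stands
for $L^p(I;L^q(\T))$. The letters $c,C$, and the constants implicit in
$\lesssim$, are positive and finite. They \emph{may be random}, but do not depend
on the time $t\in I$ or on the point.

We use mass coordinates. Define $x(t,y)$ by $\partial_tx=u(t,x)$ and
$\int_0^{x(0,y)}\rho_0=y$, and regard all functions as functions of
$(t,y)\in I\times\T$. Then $\partial_yx=v:=1/\rho$, so that
$\partial_y=v\,\partial_x$ and $\int v=1$. Here and below, $\int$ means
$\int_\T dy$. With $\delta$ as in \eqref{delta}, set
\[
\nu=\rho^{1+\alpha},\qquad\kappa=\rho^{\frac{\beta+5}2}=\rho^{\frac\delta2}\nu,\qquad
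D=\rho^\delta\nu,\qquad g=\rho^{\alpha-1}\rho_y,\qquad
A=\rho^{\frac{\beta+1}2}\rho_y=\rho^{\frac\delta2}g.
\]
A direct computation gives $\mathcal K=\kappa A_y$. The flow has finite variation
in time, so the It\^o--Wentzell formula \cite{Ku} has no correction term, and
\begin{equation}\label{L}
\begin{gathered}
v_t=u_y,\qquad du=\sigma_y\,dt+\mathbb F\,dW,\qquad\sigma=\nu u_y+\kappa A_y-p,\\
A_t=-(\kappa u_y)_y,\qquad g_t=-(\nu u_y)_y.
\end{gathered}
\end{equation}
Since $u,A\in C([0,\tau);H^4)$, It\^o's formula applies to all the functionals
below. For the $H^3$ norm we use its variational form \cite{KR}. As $\int v=1$,
at each time $\rho=1$ at some point. Hence, for continuous $\varphi\ge0$,
\begin{equation}\label{kanel}
\sup_y\Big|\int_1^{\rho(y)}\varphi(z)\,dz\Big|\le\int\varphi(\rho)|\rho_y|.
\end{equation}

For an It\^o process $X$ on $[0,\tau)$ we write $dX=\B[X]\,dt+dM$, where $M$ is a
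continuous local martingale starting at $0$.

\begin{lemma}\label{gron}
Let $X\ge0$. On an event of probability one the following holds. If
$\B[X]\le-Y+m(1+X)$ on $I$ for some $Y\ge0$ and $0\le m\in L^1(I)$, then
$\sup_IX+\int_IY\,dt<\infty$.
\end{lemma}
\begin{proof}
Almost surely, a continuous local martingale $M$ with $M_0=0$ is bounded above on
$I$ whenever it is bounded below on $I$. Indeed, stopped at $\tau_R$ and at its
first visit to $-i$, the process $i+M$ is a nonnegative supermartingale. It
exceeds $l$ with probability at most $i/l$, uniformly in $R$.

By concavity,
$0\le\log(1+X_t)\le\log(1+X_0)+\int_Im\,dt+\int_0^t(1+X)^{-1}dM$. The last
integral is thus bounded below, hence above, and $X$ is bounded. Next,
$X_t+\int_0^tY\,dt\le X_0+\int_Im(1+X)\,dt+M_t$. So $M$ is bounded below, hence
above, and $Y\in L^1(I)$.
\end{proof}

\noindent
The functions $m$ and $Y$ need not be adapted, which is why random constants are
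harmless. Likewise, a parameter in the definition of $X$ may be chosen after the
sample, as long as it ranges in a fixed countable set.

\begin{proposition}\label{energy}
For all $\alpha\ge0$ and $\beta\in\R$,
\[
u,A\in L^\infty_tL^2_y,\qquad\sqrt\nu\,u_y\in L^2_tL^2_y,\qquad
\rho^{\gamma-1}\in L^\infty_tL^1_y.
\]
Moreover $\rho\le C$ if $\beta\ge-3$, and $\rho\ge c$ if $\beta\le-2$.
\end{proposition}
\begin{proof}
The energy $\mathcal H=\int\big(\frac12u^2+\frac12A^2
+\int_1^\rho(z^\gamma-1)z^{-2}dz\big)\ge0$ satisfies
\[
\B[\mathcal H]=-\int\nu u_y^2+\frac12\int|F|^2\le-\int\nu u_y^2+C(1+\mathcal H),
\]
and Lemma \ref{gron} applies. Now use \eqref{kanel} with
$\varphi=z^{(\beta+1)/2}$ and with $\varphi=z^{\beta/2}$. The right-hand sides
are $\int|A|$ and $\int v^{1/2}|A|$, both at most $\|A\|_2$. The first weight is
not integrable at infinity if $\beta\ge-3$, and the second is not integrable at
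zero if $\beta\le-2$.
\end{proof}

\begin{proposition}\label{upper}
The bound $\rho\le C$ also holds for $\beta<-3$ and every $\alpha\ge0$.
\end{proposition}
\begin{proof}
We already know that $\rho\ge c$. Let $\mathcal If$ be the primitive of
$f-\int f$ with zero mean, and set
\[
\tilde u=u-\int u,\qquad U=\mathcal Iu-\int v\,\mathcal Iu,\qquad
\phi=\int_1^\rho z^{\alpha-1}dz,\qquad Z=U+\phi.
\]
Then $|U|\le C$, $\phi\ge-C$, $Z_y=\tilde u+g$ and $\phi_t=-\nu u_y$. By \eqref{L},
\[
dZ=(\kappa A_y-p+\ell)\,dt+\sum_jG_j\,dW_j,\qquad\ell=\int\tilde u^2-\int v\sigma,
\]
where $G_j=\mathcal IF_j-\int v\,\mathcal IF_j$ satisfies $|G_j|\le Cf_j$. We have
$\int v\kappa A_y=-\frac{\beta+3}2\int A^2$ and
$\rho^{\alpha-1}\lesssim1+\phi_+$, so Proposition \ref{energy} gives
\begin{equation}\label{ell}
\ell\le C+\int\rho^\alpha|u_y|\le C+C\|\sqrt\nu\,u_y\|_2\Big(1+\int\phi_+\Big).
\end{equation}
Choose an integer $n\ge-\beta-3$ such that $n\ge2|\beta+5|\rho^{-\alpha}$ on
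$I\times\T$, and let $E=\int e^{nZ}$. Integration by parts yields
\[
\int e^{nZ}\kappa A_y
=-\int e^{nZ}D\Big(n(g+\tilde u)g+\frac{\beta+5}2\rho^{-\alpha}g^2\Big)
\le-\frac n2\int e^{nZ}Dg^2+n\int e^{nZ}D\tilde u^2.
\]
Since $U$ and $\|\tilde u\|_2$ are bounded, and $e^{n\phi}D=1$ at some point,
\[
\int e^{nZ}D\tilde u^2\le C\|e^{n\phi}D\|_\infty
\le C+C\int e^{nZ}D|g|\le C+\frac12\int e^{nZ}Dg^2+C\int e^{nZ}D.
\]
Here $D=\rho^{\beta+4-\alpha}$ and $\beta+4-\alpha<1\le\gamma$. Any given multiple
of $D$ is therefore at most $p+C$, and the pressure absorbs the last term. We
obtain $\B[E]\le C(1+\ell_+)(1+E)$.

For $X=\log(1+E)$, Jensen's inequality gives $\int\phi_+\le C(1+X)$. By concavity
and \eqref{ell}, $\B[X]\le C(1+\|\sqrt\nu\,u_y\|_2)(1+X)$. Thus $E$ is bounded.
As $\phi\ge\log\rho$, also $\int\rho^n\le C$. Finally,
$\int\rho^{-1}|\rho_y|\le(\int\rho^{-\beta-3})^{1/2}\|A\|_2\le C$, and we conclude
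by \eqref{kanel}.
\end{proof}

The next estimate shows that, wherever the density is neither small nor large,
the energy alone controls one more derivative. The vector $\U=(u,A)$ solves
\begin{equation}\label{U}
d\U=(\mathsf M\U_y-pe_1)_y\,dt+e_1\mathbb F\,dW,\qquad
\mathsf M=\begin{pmatrix}\nu&\kappa\\-\kappa&0\end{pmatrix},\qquad e_1=(1,0).
\end{equation}
For $S=\left(\begin{smallmatrix}1&\eta_0\\ \eta_0&1\end{smallmatrix}\right)$ and
$z\in\R^2$ we have
\begin{equation}\label{S}
z\cdot S\mathsf Mz=(\nu-\eta_0\kappa)z_1^2+\eta_0\nu z_1z_2+\eta_0\kappa z_2^2\ge c|z|^2,
\end{equation}
provided that $\rho$ lies in a given compact subset of $(0,\infty)$ and the
rational number $\eta_0\in(0,1)$ is small enough.

\begin{proposition}\label{away}
Let $\alpha\ge0$ and $\beta\in\R$. For every compact $K\subset(0,\infty)$,
\[
\mathbf 1_{\{\rho\in K\}}\U\in L^\infty_tL^\infty_y,\qquad
\mathbf 1_{\{\rho\in K\}}\U_y\in L^\infty_tL^2_y.
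\]
\end{proposition}
\begin{proof}
It suffices to treat $K=[1/i,i]$, $i\in\mathbb N$. Let $\zeta=\zeta(\rho)\in[0,1]$
be smooth, compactly supported in $(0,\infty)$ and equal to $1$ on $K$. Choose $S$
so that \eqref{S} holds on its support, and put
\[
X=\int\zeta^8\,\U_y\cdot S\U_y,\qquad Y=\int\zeta^8|\U_{yy}|^2.
\]
On the support of $\zeta$ we have $|\rho_y|\lesssim|A|$, $|\rho_t|\lesssim|u_y|$
and $|\partial_yF_j|\lesssim f_j(1+|A|+|u_y|)$. Integrating by parts once and
using Young's inequality, we find
\begin{equation}\label{X1}
\B[X]\le-cY+C+C\int\big(\zeta^6A^2|\U_y|^2+\zeta^7|\U_y|^3+\zeta^8|\U_y|^2\big).
\end{equation}
Since $\|\zeta_y\|_2\lesssim\|A\|_2\le C$, we have $\zeta\ge\zeta(y)/2$ on an
interval of length $c\,\zeta(y)^2$ around any point $y$. On an interval of length
$l\le c\,\zeta(y)^2$ containing $y$, the scaled Sobolev inequality and
$\|\U\|_2\le C$ give
\[
|\U(y)|+l|\U_y(y)|\lesssim l^{-1/2}+l^{3/2}\zeta(y)^{-4}Y^{1/2}.
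\]
The choice $l=c\,\zeta(y)^2(1+Y)^{-1/4}$ leads to
\[
\|\zeta\U\|_\infty\lesssim(1+Y)^{1/8},\qquad\|\zeta^3\U_y\|_\infty\lesssim(1+Y)^{3/8}.
\]
Another integration by parts gives
\[
\int\zeta^4|\U_y|^2\lesssim\int\zeta^4|\U||\U_{yy}|+\int\zeta^3|\U_y||\U|^2
\lesssim(1+Y)^{1/2}.
\]
The integral in \eqref{X1} is therefore at most $C(1+Y)^{7/8}$. Hence
$\B[X]\le C$, and $X$ is bounded. If $\rho(y)\in K$, then $\zeta\ge\frac12$ on an
interval of length $c$ around $y$, and so $|\U(y)|\lesssim1+X^{1/2}$.
\end{proof}

\subsection{Entropy estimates}\label{ent}
Throughout this subsection
\[
0\le\alpha\le1,\qquad\delta>0.
\]
Then $\beta>-3$, so $\rho\le C$. We introduce the weight $w=\rho^{1+\delta-\alpha}$
and record the relations
\begin{equation}\label{w}
\begin{gathered}
\sqrt{Dw}=\rho^{1+\delta},\qquad
\sqrt{\nu w}=\rho^{1+\frac\delta2}=\rho^{q_*\frac\delta2},\qquad
\sqrt\nu\,A_y=\sqrt D\,g_y+\tfrac\delta2\sqrt w\,g^2,\\
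w\lesssim\rho^\delta,\qquad\rho^2\lesssim\nu,\qquad
|p_y|=\gamma\rho^{\gamma-\alpha}|g|\lesssim|g|.
\end{gathered}
\end{equation}
The goal is the following estimate, which takes the place of the BD entropy inequality.

\begin{proposition}\label{key}
If $0\le\alpha\le1$ and $\delta>0$, then $A\in L^2_tL^\infty_y$.
\end{proposition}

\begin{proof}[Proof for $\delta\ge2$]
Let $q=q_*\in(1,2]$, $\langle z\rangle=(1+z^2)^{1/2}$ and
$\Phi(z)=\langle z\rangle^q$. Then $\Phi''$ is comparable to
$\langle z\rangle^{q-2}$, and in particular bounded. Set
\[
P=\sqrt\nu\,A_y,\qquad X=\int\Phi(V)\ge1,\qquad Y=\int\Phi''(V)P^2.
\]
The function $A$ vanishes where $\rho$ is maximal. Moreover
$|A|^{q-1}|A_y|=\rho^{(1-\alpha)/2}|g|^{q-1}|P|$ and $|g|\le|V|+|u|$. Therefore
\begin{equation}\label{supA}
\|A\|_\infty^q\lesssim Y^{1/2}\Big(\int|g|^{2q-2}\langle V\rangle^{2-q}\Big)^{1/2}
\lesssim(XY)^{1/2}.
\end{equation}
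By \eqref{L} and \eqref{w},
\[
dV=(\sqrt D\,P-p)_y\,dt+\mathbb F\,dW,\qquad
\sqrt D\,V_y=P+\sqrt D\,u_y-\tfrac\delta2\sqrt w\,g^2.
\]
Also $\sqrt w\,|g|^qP=|A|^qA_y$ has integral zero. Hence, with
$\Delta=\Phi''(V)g^2-q(q-1)|g|^q$,
\begin{align*}
\B[X]&\le-Y-\int\Phi''(V)P\sqrt D\,u_y+\frac\delta2\int\sqrt w\,P\Delta+CX\\
&\le-\frac12Y+C\int\nu u_y^2+C\int\frac{w\,\Delta^2}{\Phi''(V)}+CX.
\end{align*}
If $|g|\ge2\langle u\rangle$, the mean value theorem gives
$|\Delta|\lesssim\langle u\rangle|g|^{q-1}$, and $\Phi''(V)$ is comparable to
$|g|^{q-2}$. Otherwise
$\Delta^2/\Phi''(V)\lesssim g^4+|g|^{2q}\langle V\rangle^{2-q}\lesssim\langle u\rangle^4$.
In both cases
\[
\Delta^2/\Phi''(V)\lesssim\langle u\rangle^2|g|^q+\langle u\rangle^4.
\]
Since $q\le2$, we have $w|g|^q\lesssim|A|^q$. Since $\delta\ge2$, we have
$\rho^\delta\lesssim\sqrt\nu$ and $|\partial_y\rho^\delta|\lesssim|A|$, whence
$\|\rho^\delta u^2\|_\infty\lesssim1+\|\sqrt\nu\,u_y\|_2+\|A\|_\infty$. Using
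$\|u\|_2\le C$, we arrive at
\[
\int\frac{w\,\Delta^2}{\Phi''(V)}\lesssim1+\|\sqrt\nu\,u_y\|_2+\|A\|_\infty^q.
\]
With \eqref{supA} this gives $\B[X]\le-\frac14Y+C\int\nu u_y^2+CX$. So $X$ is
bounded and $Y\in L^1(I)$. Then \eqref{supA} shows that
$A\in L^{2q}_tL^\infty_y\subset L^2_tL^\infty_y$.
\end{proof}

\medskip\noindent
\textbf{Two effective velocities.} The following construction is valid for every
$\delta>0$. Let $\rho_*^\delta=\frac3{16}$. Fix a smooth function
$\theta:(0,\infty)\to(0,\frac13]$ with $\theta(1-\theta)=\rho^\delta$ for
$\rho\le\rho_*$, and define
\[
a=u+(1-\theta)g,\qquad b=u+\theta g,\qquad h=a-b=(1-2\theta)g,\qquad\Lambda=|a|+|b|.
\]
Then $|h|\le|g|\le3|h|$, $|u|\lesssim\Lambda$ and $|u|\lesssim|b|+|A|$. For any
smooth $f(\rho)$, the product $fg$ is the $y$-derivative of a function of $\rho$,
and so $(fg)_t=-(f\nu u_y)_y$. Consequently
\[
da=(J_a-p)_y\,dt+\mathbb F\,dW,\qquad db=(J_b-p)_y\,dt+\mathbb F\,dW,
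\]
with $J_a=\theta\nu u_y+\kappa A_y$ and $J_b=(1-\theta)\nu u_y+\kappa A_y$. On
$\{\rho\le\rho_*\}$ we insert
\[
\kappa A_y=\theta(1-\theta)\nu g_y+\tfrac\delta2\rho^{1+\delta}g^2,\qquad
\nu\theta_y=\frac{\delta\rho^{1+\delta}g}{1-2\theta},
\]
and obtain
\begin{equation}\label{flux}
J_a=\theta\nu a_y+\Pi,\qquad J_b=(1-\theta)\nu b_y-\Pi,\qquad
\Pi=\frac{\delta\rho^{1+\delta}g^2}{2(1-2\theta)}.
\end{equation}
The complementary region is harmless, because of the following consequence of
Proposition \ref{away}.
\begin{quote}
$(*)$ For each $\rho_1>0$, the functions $a,b,g$ are bounded on
$\{\rho\ge\rho_1\}$, and the restrictions of $a_y,b_y,J_a,J_b$ to this set belong
to $L^\infty_tL^2_y$.
\end{quote}
The integrands produced below by integration by parts are at most quadratic in
the latter four functions. So $\{\rho\ge\rho_1\}$ contributes at most $C$ to their
integrals.

Let $\Phi\in C^2(\R)$ be convex. On $\{\rho\le\rho_*\}$ we have $\theta\nu\ge D$,
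$\Pi^2/D\lesssim wg^4$, $\Pi^2/\nu\lesssim A^4$ and $p^2/\nu\lesssim1$. It\^o's
formula, \eqref{flux}, $(*)$ and Young's inequality therefore give
\begin{align}
\B\Big[\int\Phi(a)\Big]&\le C-c\int\Phi''(a)Da_y^2+C\int\Phi''(a)(wg^4+|F|^2)
-\gamma\int\rho^{\gamma-\alpha}g\,\Phi'(a),\label{Ba}\\
\B\Big[\int\Phi(b)\Big]&\le C-c\int\Phi''(b)\nu b_y^2+C\int\Phi''(b)(1+A^4+|F|^2).\label{Bb}
\end{align}
In \eqref{Bb} the pressure has been integrated by parts as well. Since
$|F|^2\lesssim1+b^2+A^2$, it follows that for $r\ge2$
\begin{equation}\label{Br}
\B\Big[\int|b|^r\Big]\le-c\int\nu|b|^{r-2}b_y^2
+C\Big(1+\|b\|_r^r+\|b\|_r^{r-2}\|A\|_{2r}^4\Big).
\end{equation}
Finally, from $\|f\|_\infty\le\int(|f|+|f_y|)$ and
$\rho^{1+\delta/2}\lesssim\sqrt D$, we get for $z\in\{a,b\}$ and $r\ge2$
\begin{equation}\label{sup}
\big\|\rho^{1+\frac\delta2}|z|^r\big\|_\infty\lesssim\int(1+|g|)|z|^r
+\Big(\int|z|^r\Big)^{1/2}\Big(\int D|z|^{r-2}z_y^2\Big)^{1/2}.
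\end{equation}

For $q\ge2$ define the entropy and its dissipation by
\[
\cQ_q=\int(|a|^q+|b|^q),\qquad
\cD_q=\int\big(D|a|^{q-2}a_y^2+\nu|b|^{q-2}b_y^2+w\Lambda^{q-2}h^4\big).
\]
We shall use the abbreviations
\[
\e=\rho^\delta,\qquad\xi=\sqrt D\,a_y,\qquad\bar\xi=\sqrt\nu\,b_y,\qquad
\varsigma=(1+\delta)\sqrt w,\qquad\lambda=\frac{\delta}{2(1+\delta)}=\frac1{q_*+1}.
\]
On $\{\rho\le\rho_*\}$ we have $\theta=O(\e)$, and \eqref{flux} reads
\begin{equation}\label{forms}
a_yJ_a=\frac{\xi}{1-\theta}\Big(\xi+(1+O(\e))\lambda\varsigma h^2\Big),\qquad
b_yJ_b=(1-\theta)\bar\xi^2+O(\sqrt\e)\,\varsigma h^2\bar\xi.
\end{equation}

\begin{lemma}\label{Lq}
Let $2\le q<q_*$. There is $\eta>0$ such that
\begin{equation}\label{BQ}
\B[\cQ_q]\le-c\,\cD_q+C(1+\cQ_q)+C\cR_q,\qquad
\cR_q=\int_{\{|b|\ge\eta|a|\}}w\Lambda^{q-2}h^4.
\end{equation}
The term $\cR_q$ can be omitted if $q=2$ or $2q<q_*+1$. Moreover,
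\begin{equation}\label{supg}
\big\|\rho^{1+\frac\delta2}|g|^q\big\|_\infty\lesssim(\cQ_q\cD_q)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
The pressure and the It\^o correction contribute at most $C(1+\cQ_q)$, so
\[
\B[\cQ_q]\le-q(q-1)\int\big(|a|^{q-2}a_yJ_a+|b|^{q-2}b_yJ_b\big)+C(1+\cQ_q).
\]
Let $H(a,b)$ be the function given by Lemma \ref{alg}. To the integrand we add the
exact derivative
\[
(1+\delta)\,\partial_y(\rho^{1+\delta}H)
=\varsigma^2gH+\varsigma H_a\xi+\sqrt\e\,\varsigma H_b\bar\xi.
\]
By \eqref{forms}, on $\{\rho\le\rho_*\}$ the new integrand equals the left-hand
side of \eqref{form}, plus $|b|^{q-2}\bar\xi^2$, plus a remainder. By \eqref{Hb}
and $g=(1+O(\e))h$, the remainder is at most $C\sqrt\e$ times the integrand of
$\cD_q$ in absolute value. It is absorbed on $\{\rho\le\rho_1\}$ if $\rho_1$ is
small, and $(*)$ takes care of $\{\rho\ge\rho_1\}$. Lemma \ref{alg} now gives
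\eqref{BQ} and the statement about $\cR_q$.

For \eqref{supg}, let $n=\frac q2-1$ and $Z=|a|^na-|b|^nb$. Then
$|h|^{q/2}\lesssim|Z|\lesssim\Lambda^n|h|$, and $Z$ vanishes where $\rho$ is
maximal. As $\alpha\le1$,
\[
\big|\partial_y(\rho^{1+\frac\delta2}Z^2)\big|\lesssim\Lambda^{q/2}
\big(|a|^n|\xi|+|b|^n|\bar\xi|+\sqrt w\,\Lambda^nh^2\big).
\]
Integrate and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $0<\delta<2$]
Now $q_*>2$.

\smallskip\noindent
\emph{Step 1: an exponent above $q_*/2$.} Take $q_1=2$ if $q_*<4$, and
$q_1=\frac{q_*}2+\frac14$ otherwise. In both cases $q_1>q_*/2$, and \eqref{BQ}
holds for $q=q_1$ without the term $\cR_q$. By Lemma \ref{gron},
\begin{equation}\label{step1}
\cD_{q_1}\in L^1(I),\qquad g\in L^\infty_tL^2_y.
\end{equation}

\smallskip\noindent
\emph{Step 2: all exponents below $q_*$.} Let $q\in(q_1,q_*)$ be so close to $q_*$
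that $r:=q_*/(q_*-q)>q_*+1$. Put
\[
N=\Big(1+\int|b|^r\Big)^{1/r},\qquad\cG=(1+\cQ_q)\cD_q,\qquad X=(1+\cQ_q)^2+N^{q_*}.
\]
By \eqref{supg},
$|A|^{q_*}=\rho^{1+\delta/2}|g|^{q_*}\lesssim\cG^{1/2}|g|^{q_*-q}$. This means
$|A|^{2r}\lesssim\cG^{r/q_*}g^2$, and \eqref{step1} gives
\begin{equation}\label{A2r}
\|A\|_{2r}^2\lesssim\cG^{1/q_*}.
\end{equation}
The process $N^{q_*}$ is a concave increasing function of $N^r$. So \eqref{Br} and
\eqref{A2r} give
\[
\B[N^{q_*}]\le CN^{q_*}+CN^{q_*-2}\cG^{2/q_*}.
\]
The quadratic variation of $\cQ_q$ grows at rate at most $C(1+\cQ_q)^2$, because
$|F_j|\lesssim f_j(1+\Lambda)$. Using \eqref{BQ}, and Young's inequality with
exponents $\frac{q_*}{q_*-2}$ and $\frac{q_*}2$, we obtain
\begin{equation}\label{BX}
\B[X]\le-c\,\cG+CX+CX^{1/2}\cR_q.
\end{equation}

To estimate $\cR_q$, let $\vartheta=\frac{q-q_1}{r-1-q_1}\in(0,1)$, so that
$q-2=(1-\vartheta)(q_1-2)+\vartheta(r-3)$. On $\{|b|\ge\eta|a|\}$ we have
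$\Lambda\lesssim|b|$, and hence $w\Lambda^{r-3}h^4\lesssim A^2|b|^{r-1}$. By
H\"older's inequality and \eqref{A2r},
\[
\cR_q\lesssim\cD_{q_1}^{1-\vartheta}\big(\|A\|_{2r}^2N^{r-1}\big)^\vartheta
\lesssim\cD_{q_1}^{1-\vartheta}\,\cG^{\vartheta/q_*}X^{\vartheta(r-1)/q_*}.
\]
As $q\uparrow q_*$ we have $\vartheta\to0$ and
\[
\frac12+\frac{\vartheta(r-1)}{q_*}\longrightarrow\frac32-\frac{q_1}{q_*}<1.
\]
This is where $q_1>q_*/2$ is needed. For all $q$ sufficiently close to $q_*$ it
follows that
\[
X^{1/2}\cR_q\lesssim\cG^{\vartheta/q_*}\big((1+\cD_{q_1})X\big)^{1-\vartheta/q_*}.
\]
By Young's inequality, \eqref{BX} becomes $\B[X]\le-c\,\cG+C(1+\cD_{q_1})X$. Thus
$X$ is bounded and $\cG\in L^1(I)$. We let $q\uparrow q_*$ along a sequence, so
that $r\to\infty$, and recall \eqref{A2r}. The result is
\begin{equation}\label{step2}
\Lambda\in L^\infty_tL^q_y\quad(q<q_*),\qquad
b\in L^\infty_tL^r_y,\quad A\in L^4_tL^r_y\quad(r<\infty).
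\end{equation}
Then \eqref{Br} shows that $\int\nu|b|^{q_*-2}b_y^2\in L^1(I)$, and \eqref{sup}
with $r=q_*$ gives
\begin{equation}\label{supb}
\rho^{\delta/2}b\in L^{2q_*}_tL^\infty_y.
\end{equation}

\smallskip\noindent
\emph{Step 3: the exponent $q=q_*$.} Let
\[
\tilde A=\rho^{\delta/2}a,\qquad P=\sqrt\nu\,\tilde A_y=\xi+\lambda\varsigma ga,\qquad
\Theta=\Lambda(|b|+\e\Lambda).
\]
On $\{\rho\le\rho_*\}$, both $ga$ and $(1+O(\e))h^2$ equal $a^2+O(\Theta)$, and
$\Theta\lesssim\Lambda^2$. So \eqref{forms} gives
\[
a_yJ_a=\frac{\big(P-\lambda\varsigma a^2+O(\varsigma\Theta)\big)\big(P+O(\varsigma\Theta)\big)}{1-\theta}
\ge\frac12P^2-\lambda\varsigma a^2P-Cw\Lambda^2\Theta.
\]
By \eqref{w}, $\varsigma|a|^qP=(1+\delta)|\tilde A|^q\tilde A_y$ has integral
zero. Put $X=\int|a|^q$ and $Y=\int|a|^{q-2}P^2$. In view of $(*)$ and \eqref{step2},
\[
\B[X]\le-cY+C(1+X)+C\int w\Lambda^q\Theta.
\]
Since $w\lesssim\e$ and $\e\Lambda^2\lesssim A^2+b^2$, we have
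\[
w\Lambda^q\Theta\lesssim(A^2+b^2)|b|\Lambda^{q-1}+(A^2+b^2)^2\Lambda^{q-2}.
\]
The powers of $\Lambda$ here are below $q_*$. By \eqref{step2} and H\"older's
inequality, the right-hand side is in $L^1_tL^1_y$. Hence $X$ is bounded and
$Y\in L^1(I)$. Finally,
$|\tilde A|^{q-1}|\tilde A_y|=\rho^{(1-\alpha)/2}|a|^{q-1}|P|$, so that
$\|\tilde A\|_\infty^q\lesssim X+(XY)^{1/2}$. Together with \eqref{supb} and
$|A|\le3(|\tilde A|+\rho^{\delta/2}|b|)$, this proves that
$A\in L^{2q_*}_tL^\infty_y$.
\end{proof}

We can now exclude the vacuum.

\begin{proposition}\label{vac}
Let $0\le\alpha\le1$ and $\delta>0$. If $\alpha=1$, assume that $|F_j|\le f_j$ for
all $j$. Then $\rho\ge c$ on $I\times\T$.
\end{proposition}
\begin{proof}
Add \eqref{Ba} and \eqref{Bb} with $\Phi(z)=|z|^r$, $r\ge2$. Since
$wg^4+A^4\lesssim A^2\Lambda^2$,
\[
\B[\cQ_r]\le-c\int D\big(|a|^{r-2}a_y^2+|b|^{r-2}b_y^2\big)
+C(1+\|A\|_\infty^2)(1+\cQ_r).
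\]
By Proposition \ref{key} and Lemma \ref{gron}, $\cQ_r$ is bounded and the
dissipation is integrable in time. This holds for every finite $r\ge2$. If
$\alpha<1$, then
\[
\int\rho^{-1}|\rho_y|=\int v^\alpha|g|\le\|g\|_{1/(1-\alpha)}\le C,
\]
and \eqref{kanel} finishes the proof.

Let $\alpha=1$, so that $g=\rho_y$ and $w=\rho^\delta$. From \eqref{sup} with
$r=2q_*$ we get $\rho^{\delta/4}g\in L^{4q_*}_tL^\infty_y$. In particular
$m:=\|wg^4\|_\infty\in L^1(I)$, and $A^4\lesssim m$. Consider
\[
X=\int(\cosh a+\cosh2b).
\]
The function $g$ has the sign of $a-b$. So $-g\sinh a$ can be positive only where
$|a|\le|b|$, and there it is at most $6|b|\cosh b\lesssim\cosh2b$. This bounds the
pressure term in \eqref{Ba} by $CX$. As $|F|$ is bounded, \eqref{Ba} and
\eqref{Bb} give $\B[X]\le C(1+m)X$. Thus $X$ is bounded, and $|g|\le3\Lambda$
implies $\int e^{|g|/6}\le C$.

We apply the inequality $z_1z_2\le e^{z_1}+z_2\log(1+z_2)$, valid for
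$z_1,z_2\ge0$, with $z_1=|g|/6$ and $z_2=v/\log(e+v)$. It gives
\[
\int\frac{|\rho_y|}{\rho\log(e+1/\rho)}\le6\int e^{|g|/6}+6\int v\le C.
\]
The weight $1/(z\log(e+1/z))$ is not integrable at zero, so \eqref{kanel} yields
$\rho\ge c$.
\end{proof}

\subsection{High-order estimates}
Once the density is bounded on both sides, no condition on the exponents is needed.

\begin{proposition}\label{high}
Let $\alpha\ge0$ and $\beta\in\R$, and suppose that $c\le\rho\le C$ on $I\times\T$.
Then $u\in L^\infty_tH^3_y$ and $\rho\in L^\infty_tH^4_y$.
\end{proposition}
\begin{proof}
Proposition \ref{away} gives $\U\in L^\infty_tH^1_y$. Let $i\in\{2,3\}$ and
suppose that $\U\in L^\infty_tH^{i-1}_y$. Since $A=\rho^{(\beta+1)/2}\rho_y$, the
functions $\rho$, $v=\partial_yx$, $p$ and $\mathsf M$ belong to
$L^\infty_tH^i_y$. By the product rule, the chain rule and \eqref{F},
\[
\|\partial_y^i(\mathsf M\U_y)-\mathsf M\partial_y^{i+1}\U\|_2\lesssim\|\U\|_{H^i},\qquad
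\|\partial_y^iF_j\|_2\lesssim f_j(1+\|u\|_{H^i}).
\]
Choose $S$ so that \eqref{S} holds on the range of $\rho$, and let
$X=\int\partial_y^i\U\cdot S\partial_y^i\U$. From \eqref{U},
\begin{align*}
\B[X]&=-2\int\partial_y^{i+1}\U\cdot S\,\partial_y^i(\mathsf M\U_y-pe_1)
+\sum_j\|\partial_y^iF_j\|_2^2\\
&\le-c\|\partial_y^{i+1}\U\|_2^2+C(1+X).
\end{align*}
Lemma \ref{gron} gives $\U\in L^\infty_tH^i_y$. The claim follows after the two
steps $i=2,3$.
\end{proof}

\section{Proof of the main result}\label{S4}
\begin{proof}[Proof of Theorem \ref{main}]
Fix $T\in\mathbb N$. We first check that $c\le\rho\le C$ on $I\times\T$ almost
surely. If $\beta\le-2$, this follows from Propositions \ref{energy} and
\ref{upper}. Otherwise \eqref{G} says that $0\le\alpha\le1$ and $\delta>0$, and it
follows from Propositions \ref{energy} and \ref{vac}.

Proposition \ref{high} now applies. Since $\partial_x=\rho\,\partial_y$, the
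Sobolev embedding gives, almost surely,
\[
\sup_{0\le t<T\wedge\tau}\big(\|\rho(t)\|_{W^{2,\infty}_x}
+\|u(t)\|_{W^{2,\infty}_x}+\|1/\rho(t)\|_{L^\infty}\big)<\infty.
\]
On $\{\tau\le T\}$ the interval $[0,T\wedge\tau)$ contains every $[0,\tau_R]$, so
the same supremum is infinite by Definition \ref{def}. Hence
$\mathbb P(\tau\le T)=0$ for every $T$, and $\tau=\infty$ almost surely.
Uniqueness is part of Theorem \ref{local}.
\end{proof}

\appendix
\section{An algebraic inequality}\label{App}
\noindent
Here $a,b$ are real variables, $h=a-b$ and $\Lambda=|a|+|b|$. All constants are
deterministic.

\begin{lemma}\label{alg}
Let $q\ge2$, $n=\frac q2-1$ and $0<\lambda<\frac1{q+1}$. There exist $\eta,c,C>0$
and $H\in C^1(\R^2)$ such that
\begin{equation}\label{Hb}
|H|\le C\Lambda^{2n}|h|^3,\qquad|H_b|\le C|b|^n\Lambda^nh^2,
\end{equation}
and, for all $\xi,\varsigma\in\R$,
\begin{multline}\label{form}
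|a|^{2n}\xi^2+\big(\lambda|a|^{2n}h^2+H_a\big)\xi\varsigma+hH\varsigma^2\\
\ge c|a|^{2n}\xi^2+\big(c-C\mathbf 1_{\{|b|\ge\eta|a|\}}\big)\Lambda^{2n}h^4\varsigma^2.
\end{multline}
The term with the indicator can be omitted if $q=2$ or $2q\lambda<1$.
\end{lemma}
\begin{proof}
Let
\[
G(a,b)=\int_0^1|a-th|^n\sqrt{1-t}\,dt.
\]
By homogeneity and compactness, $G$ is comparable to $\Lambda^n$.

\smallskip\noindent
\emph{Step 1: $G\ge|a|^n/q$.} We may assume $a=1$. If $h\le1$, then
$G\ge\int_0^1(1-t)^{n+1/2}dt=\frac2{q+1}\ge\frac1q$. If $h=1+m$ with $m>0$, the
substitution $z=1-th$ gives
\[
(1+m)^{3/2}G=\int_{-m}^1|z|^n\sqrt{m+z}\,dz.
\]
On $[-m,0]$ and on $[0,1]$ we bound the concave function $\sqrt{m+z}$ from below
by its chord. With $j=n+2\ge2$ this yields
\[
j(j-1)(1+m)^{3/2}G\ge\sqrt m\,(1+m^{j-1})+(j-1)\sqrt{1+m}.
\]
Since $m^j\le1+m^{2j-2}$, we have $(1+m^{j-1})^2\ge m^{j-1}+m^j$. Combining this
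with Bernoulli's inequality,
\[
\sqrt m\,(1+m^{j-1})\ge\sqrt{1+m}\;m^{j/2}\ge\sqrt{1+m}\,\big(1+\tfrac j2(m-1)\big).
\]
Therefore $j(j-1)(1+m)^{3/2}G\ge\frac j2(1+m)^{3/2}$, that is,
$G\ge\frac1{2(j-1)}=\frac1q$.

\smallskip\noindent
\emph{Step 2: a first choice of $H$.} The function
$Y=\frac12\int_b^a|z|^n|z-b|^{1/2}dz$ is of class $C^1$, with
\[
|Y|=\tfrac12|h|^{3/2}G,\qquad Y_a=\tfrac12|a|^n|h|^{1/2},\qquad
|Y_b|\le C\Lambda^n|h|^{1/2}.
\]
So $H^0=Y|Y|=\frac14h^3G^2$ is $C^1$ and homogeneous of degree $q+1$. It satisfies
$H^0_a=\frac12|a|^nh^2G$ and $|H^0_b|\le C\Lambda^{2n}h^2$. For $H=H^0$ and
$(a,b)\ne0$, the left-hand side of \eqref{form} equals
\[
x_1^2+(1+\varpi)x_1x_2+x_2^2,\qquad x_1=|a|^n\xi,\quad
x_2=\tfrac12h^2G\varsigma,\quad\varpi=\frac{2\lambda|a|^n}{G}.
\]
By Step 1, $0\le\varpi\le2q\lambda$. The form is thus always at least
$\frac12x_1^2-Cx_2^2$, and it is at least $\frac{1-\varpi}2(x_1^2+x_2^2)$ where
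$\varpi<1$. At $b=0$ we have $\varpi=\lambda(q+1)<1$, so $\varpi$ stays uniformly
below $1$ in a cone around the $a$-axis. It stays uniformly below $1$ everywhere
if $2q\lambda<1$, and also if $q=2$, when it is constant. This proves all the
assertions for $H^0$ and every small $\eta$, except for the factor $|b|^n$ in
\eqref{Hb}.

\smallskip\noindent
\emph{Step 3: correction near $b=0$.} Take $\chi\in C_c^\infty(-2,2)$ with
$\chi=1$ on $[-1,1]$, and set
\[
H(a,b)=H^0(a,b)+\chi\Big(\frac b{\eta a}\Big)\big(H^0(a,0)-H^0(a,b)\big).
\]
The correction is supported in $\{|b|\le2\eta|a|\}$. There
$|H^0(a,0)-H^0(a,b)|\le C\eta|a|^{q+1}$, and the $a$-derivative of the cutoff is at
most $C/|a|$, with $C$ independent of $\eta$. Since $H^0_a$ is continuous and
homogeneous,
\[
|H-H^0|+|a||H_a-H^0_a|\le o(1)|a|^{q+1}\qquad\text{as }\eta\to0.
\]
In this cone the form therefore changes by $o(1)(x_1^2+x_2^2)$, and \eqref{form}
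persists for small $\eta$. Finally, $H_b=0$ for $|b|<\eta|a|$, while elsewhere
$\Lambda\le C|b|$ and $|H_b|\le C\Lambda^{2n}h^2$, with $C$ now depending on
$\eta$. This gives \eqref{Hb}.
\end{proof}

\end{document}
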